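\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem{q}{Question}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\a{\mathbf{a}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Robust correlation for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up-sets in the strong Bruhat order on $S_n$ are positively correlated under the uniform measure, and Johnson, Leader and Long asked which other measures have this property. We show that it is stable under weak interactions of \emph{arbitrary sign}, with a threshold independent of $n$. For example, it holds for $\mu(\a)\propto\prod_i w(i,a_i)$ whenever all entries of $w$ lie in $[1,1.005]$. No lattice or monotonicity condition is needed, and the analogous statement for the cube is false. We also prove that the covariance of two up-sets is at least $c/n$ times the product of their variances, which is sharp up to the constant $c$.

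Johnson, Leader and Long suggested that all one-dimensional spatial random permutations are positively associated. We deduce that this is true at high temperature for every potential, and we show that it is false in general for every potential which is not linear to within a factor of two.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. By the Harris--Kleitman inequality \cite{harris,kleitman}, two up-sets in the cube $\mathcal P([n])$ are positively correlated. The FKG inequality \cite{FKG} extends this to measures whose interactions are all attractive. This sign condition cannot simply be replaced by a smallness condition. Indeed, the up-sets $\{F:1\in F\}$ and $\{F:2\in F\}$ are independent under the uniform measure, so any repulsion between the two elements makes them negatively correlated. The purpose of this paper is to show that permutations behave differently: there, smallness is enough.

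We write elements of $S_n$ as tuples $\a=(a_1,\dots,a_n)$, and call $a_i$ the \emph{value} in \emph{position} $i$. For distinct values $j,k$, let $\a^{jk}$ be obtained from $\a$ by swapping $j$ and $k$. If $j<k$ and $k$ comes before $j$ in $\a$, then $\{j,k\}$ is an \emph{inversion} of $\a$.

\begin{defn}
A function $f:S_n\to\mathbb R$ is \emph{increasing} if $f(\a^{jk})\ge f(\a)$ whenever $\{j,k\}$ is an inversion of $\a$. A family $\A\subset S_n$ is a \emph{strong up-set} if its indicator function is increasing. A probability measure $\mu$ on $S_n$ is \emph{positively associated} if $\mu(\A\cap\B)\ge\mu(\A)\mu(\B)$ for all strong up-sets $\A$ and $\B$.
\end{defn}

Strong up-sets are the up-sets of the strong Bruhat order, with the identity on top. This order is not a lattice for $n\ge3$. Nevertheless the uniform measure is positively associated, as was shown by Lacoin \cite[Section 3.4]{lacoin} and by Johnson, Leader and Long \cite{JLL}. The inequality plays a role in Lacoin's proof of cutoff for the adjacent transposition shuffle, and in the work of Christo and Michelen \cite{CM} on comparability of random permutations.

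In \cite{JLL} positive association is also proved for measures that satisfy the FKG condition after $S_n$ has been identified with the grid $[1]\times\dots\times[n]$ by the Lehmer code. These include the Mallows measures. The authors then ask which other measures are positively associated, having in mind especially the Boltzmann measures of statistical physics. Our main result gives a whole neighbourhood of the uniform measure.

\begin{defn}
A strictly positive probability measure $\mu$ on $S_n$ is \emph{$\delta$-smooth} if $H=\log\mu$ satisfies
\begin{align}
|H(\a^{jk})-H(\a)|&\le\delta, \tag{S1}\\
|H((\a^{jk})^{lm})-H(\a^{jk})-H(\a^{lm})+H(\a)|&\le\delta/n \tag{S2}
\end{align}
for all $\a\in S_n$ and all distinct values $j,k$ (respectively $j,k,l,m$).
\end{defn}

\begin{theorem}\label{thm:main}
Every $\frac1{100}$-smooth measure $\mu$ on $S_n$ is positively associated. Moreover, all strong up-sets $\A,\B\subset S_n$ satisfy
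\[
\mu(\A\cap\B)-\mu(\A)\mu(\B)\ \ge\ \frac{\mu(\A)\mu(\A^c)\,\mu(\B)\mu(\B^c)}{2000\,n}.
\]
\end{theorem}

Smoothness makes no reference to the order of the positions or of the values. It is a high-temperature condition in the spirit of Dobrushin \cite{dobrushin}, and it allows measures whose total variation distance from the uniform measure tends to $1$. We have not optimised the constants, but up to their values (S1), (S2) and the conclusion are all best possible; see Section 3.

As far as we know, the quantitative bound is new even for the uniform measure. In the cube, lower bounds on covariance such as Talagrand's \cite{talagrand} have to involve the coordinates on which both families depend. Here the sizes of the families suffice, and two non-trivial strong up-sets are never independent.

The simplest non-uniform case is that of a weighted perfect matching. A swap changes two factors of the product below, and the left side of (S2) vanishes, so we obtain the following.

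\begin{cor}\label{cor:weights}
Let $w$ be a positive $n\times n$ matrix with $\max w\le e^{1/200}\min w$. Then the measure $\mu(\a)\propto\prod_i w(i,a_i)$ is positively associated.
\end{cor}

We turn to the spatial model of \cite[Section 5]{JLL}. Let $x(1)\le\dots\le x(n)$ be real numbers and let $0<q<1$. A \emph{potential} is a non-decreasing function $V:[0,\infty)\to[0,\infty)$, normalised so that $V(0)=0$. The corresponding \emph{spatial measure} is
\[
\mu(\a)\propto q^{\sum_i V(|x(i)-x(a_i)|)}.
\]
Johnson, Leader and Long suggested that every spatial measure is positively associated, and left this open even in special cases. It turns out that the answer depends on the temperature.

\begin{theorem}\label{thm:spatial}
Let $V$ be a potential.
\begin{enumerate}[(i)]
\item If $V(x(n)-x(1))\log(1/q)\le 1/200$, then the spatial measure is positively associated.
\item Suppose there is no $\lambda\ge0$ with $\lambda u\le V(u)\le2\lambda u$ for all $u\ge0$. Then there are $q\in(0,1)$ and arbitrarily large configurations, all lying in one bounded interval, whose spatial measures are not positively associated.
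\end{enumerate}
\end{theorem}

Part (ii) applies to $V(u)=u^s$ for every $s>0$ other than $1$, and to every bounded non-zero potential. For these potentials it shows that the range in (i) is correct up to a constant depending on $V$. Theorem \ref{thm:spatial} does not decide what happens at low temperature when $V$ is linear or close to linear.

Before giving the proofs, we explain the main difficulty. Let $n=3$, and take all weights equal to $1$ except for $w(2,2)$, which is slightly smaller. Then the events `$1$ comes before $2$' and `$3$ comes last' are negatively correlated. Both are up-sets in the grid, so the FKG approach of \cite{JLL} is not available. The usual induction also breaks down, because $\mu(a_3=3\mid a_1=j)$ is not monotone in $j$.

We condition on $a_1$ all the same. A switching argument shows that the conditional mean of an increasing function fails to be monotone only by a small multiple of the effect of a random swap. The key observation is that a swap \emph{anywhere} in the permutation is controlled by swaps involving the \emph{first} position, and the latter produce positive covariance that absorbs the error. This last step is reminiscent of the way in which positivity of Green's functions is shown to survive perturbation \cite{GS}. Approximate FKG inequalities without the lattice condition were recently obtained for spin systems in \cite{MW}; our inequality has no error term. The proofs below are self-contained.

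The paper is arranged as follows. Section 2 contains the proof of Theorem \ref{thm:main}. In Section 3 we prove Theorem \ref{thm:spatial} and show that Theorem \ref{thm:main} is sharp. Section 4 describes further smooth measures and an application to left-compressed families, and Section 5 lists some questions.

\section{Correlation for smooth measures}

Throughout this section $\delta=1/100$, and `smooth' means $\delta$-smooth.

\subsection{Conditioning on an edge}

This subsection uses no order. We view $\a\in S_n$ as a perfect matching between positions and values, both of which we call \emph{vertices}. A swap takes two edges of the matching and exchanges their ends. For vertices $y,z$ on the same side, $\a^{yz}$ denotes the result of the swap at the edges containing $y$ and $z$. Condition (S2) concerns swaps at two disjoint pairs of edges, so smoothness is symmetric in the two sides.

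For vertices $x,y$ on opposite sides, let $\mu_{xy}$ be $\mu$ conditioned on containing the edge $xy$, with expectation $\E_{xy}$ and covariance $\Cov_{xy}$. If $\mu$ is smooth, then so is $\mu_{xy}$, regarded as a measure on matchings with $n-1$ edges.

Fix $x$ and let $p_y$ be the probability of the edge $xy$. Given functions $f$ and $g$, write $F(y)=\E_{xy}f$ and $G(y)=\E_{xy}g$. We regard $F$ and $G$ as random variables with respect to $(p_y)$. Then
\begin{align}
\Cov(f,g)&=\Cov(F,G)+\sum_y p_y\Cov_{xy}(f,g),\label{eq:total}\\
\Cov(F,G)&=\tfrac12\sum_{y,z}p_yp_z\,(F(y)-F(z))(G(y)-G(z)).\label{eq:pairs}
\end{align}
The map $\a\mapsto\a^{yz}$ is a bijection from matchings containing $xy$ to matchings containing $xz$. Hence (S1) gives
\begin{equation}\label{eq:p}
e^{-\delta}\le p_y/p_z\le e^{\delta}\qquad\text{and}\qquad e^{-\delta}/n\le p_y\le e^{\delta}/n .
\end{equation}
On matchings containing $xy$, define
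\[
\rho(\a)=\rho_{yz}(\a):=\frac{\mu_{xz}(\a^{yz})}{\mu_{xy}(\a)}=\frac{p_y}{p_z}\cdot\frac{\mu(\a^{yz})}{\mu(\a)} .
\]
We have $\E_{xy}\rho=1$, and $\max\rho\le e^{2\delta}\min\rho$ by (S1). Therefore
\begin{equation}\label{eq:rho}
e^{-2\delta}\le\rho\le e^{2\delta}\qquad\text{and}\qquad\max\rho-\min\rho\le e^{2\delta}-1 .
\end{equation}

\begin{defn}
Sample $\a$ from $\mu$, and obtain $\a'$ by swapping at a uniformly random pair of edges. The \emph{influence} of $f$ is $I(f):=\E|f(\a')-f(\a)|$. We define $I_x(f)$ in the same way using only the pairs that include the edge at $x$, and $J_x(f)$ using only the pairs that do not. A quantity is $0$ if there are no such pairs. A superscript $xy$ indicates that $\mu$ is replaced by $\mu_{xy}$ and that only the remaining $n-1$ edges are used.
\end{defn}

As $x$ runs over one side, the average of $I_x(f)$ is $I(f)$. The same holds for $J_x(f)$ when $n\ge3$, and $J_x(f)=0$ otherwise. For $n\geq2$ we also have
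\begin{equation}\label{eq:IJ}
J_x(f)=\sum_yp_yI^{xy}(f)\qquad\text{and}\qquad I(f)=\tfrac2nI_x(f)+\big(1-\tfrac2n\big)J_x(f).
\end{equation}

\begin{lemma}\label{lem:switch}
Let $\mu$ be a smooth measure on $S_n$, let $f:S_n\to\mathbb R$ be any function, and let $x$ be a vertex.
\begin{enumerate}[(i)]
\item For distinct $y,z$ on the side opposite to $x$,
\[
\Big|F(z)-F(y)-\E_{xy}\big[\rho(\a)\big(f(\a^{yz})-f(\a)\big)\big]\Big|
\le0.011\,I_z^{xy}(f)+0.006\,J_z^{xy}(f).
\]
\item We have $\sum_{y,z}p_yp_z|F(y)-F(z)|\le1.04\,I_x(f)+0.02\,J_x(f)$.
\item If $g$ changes by at most $L$ under every swap, then
\[
|\Cov(f,g)|\le0.55\,nL\,I(f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three statements together by induction on $n$. They are trivial for $n=1$, so let $n\ge2$.

(i) Since $F(z)=\E_{xy}[\rho(\a)f(\a^{yz})]$ and $\E_{xy}\rho=1$, the left side equals $|\Cov_{xy}(f,\rho)|$. This is zero if $n=2$. If $n\ge3$, apply \eqref{eq:total} to $\mu_{xy}$, conditioning on the edge at $z$. By \eqref{eq:pairs}, \eqref{eq:rho} and part (ii) for $\mu_{xy}$, the covariance of the two conditional means has absolute value at most
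\[
\tfrac12(e^{2\delta}-1)\big(1.04\,I_z^{xy}(f)+0.02\,J_z^{xy}(f)\big).
\]
Now fix the edge at $z$ as well. A swap at two of the other $n-2$ edges is disjoint from the swap $\a\mapsto\a^{yz}$. By (S2) it changes $\log\rho$ by at most $\delta/n$, and so it changes $\rho$ by at most $e^{2\delta}\delta/n$. Apply part (iii) to these $n-2$ edges, and average over the edge at $z$ using \eqref{eq:IJ}. This bounds the remaining term of \eqref{eq:total} in absolute value by $0.55\,e^{2\delta}\delta\,J_z^{xy}(f)$. Part (i) follows, because
\[
0.52(e^{2\delta}-1)<0.011\qquad\text{and}\qquad0.01(e^{2\delta}-1)+0.55\,e^{2\delta}\delta<0.006 .
\]

(ii) By (i) and \eqref{eq:rho},
\[
|F(y)-F(z)|\le e^{2\delta}\,\E_{xy}|f(\a^{yz})-f(\a)|+0.011\,I_z^{xy}(f)+0.006\,J_z^{xy}(f).
\]
Multiply by $p_yp_z\le p_y\,e^\delta/(n-1)$ and sum over $y$ and $z\ne y$. The first terms contribute at most $e^{3\delta}I_x(f)$. The averages of $I_z^{xy}(f)$ and $J_z^{xy}(f)$ over $z\neq y$ are at most $I^{xy}(f)$, so by \eqref{eq:IJ} the other terms contribute at most $0.017\,e^\delta J_x(f)$. Finally, $e^{3\delta}<1.04$ and $0.017\,e^\delta<0.02$.

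(iii) All influences of $g$ are at most $L$, and $\E_{xy}\rho=1$. Thus (i), applied to $g$, gives $|G(y)-G(z)|\le1.017L$. Use \eqref{eq:pairs} and (ii) for the first term of \eqref{eq:total}, and use induction and \eqref{eq:IJ} for the second. We get
\[
|\Cov(f,g)|\le\tfrac12\cdot1.017L\big(1.04\,I_x(f)+0.02\,J_x(f)\big)+0.55(n-1)L\,J_x(f).
\]
Now average over all positions $x$, and note that $\frac12\cdot1.017\cdot1.06<0.55$.
\end{proof}

\subsection{The first position}

From now on $\mu$ is smooth, $n\ge2$, and $x$ is the first position. Thus $p_j=\mu(a_1=j)$. We abbreviate $\E_{xj}$ to $\E_j$, so that $F(j)=\E_jf$. For an increasing function $f$ and values $j<k$, put
\[
d_f(j,k):=\E_j\big[f(\a)-f(\a^{jk})\big].
\]
The expression in brackets is non-negative, since $\{j,k\}$ is an inversion of $\a^{jk}$ when $a_1=j$. The next lemma shows that these numbers control all other swaps.

\begin{lemma}\label{lem:three}
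Let $f$ be increasing and let $s<u<t$ be values. Then:
\begin{enumerate}[(i)]
\item both $d_f(s,u)$ and $d_f(u,t)$ are at most $e^{3\delta}d_f(s,t)$;
\item if $\{j,k,l\}=\{s,u,t\}$, then $\E_j|f(\a^{kl})-f(\a)|\le2e^{3\delta}d_f(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the permutations with $a_1\in\{s,u,t\}$ into classes of size six, where two permutations are in the same class if they differ only in the arrangement of $s,u,t$. Fix a class. Label its members $123,132,\dots,321$ according to the order in which $s,u,t$ appear, with $1,2,3$ standing for $s,u,t$. Let $\nu$ be the least measure of a member. Any two members differ by at most two swaps, so each has measure at most $e^{2\delta}\nu$. Set
\[
\Delta:=(f_{123}-f_{321})+(f_{132}-f_{312}),
\]
where both brackets are non-negative. The class contributes at least $\nu\Delta$ to $p_sd_f(s,t)$.

Its contribution to $p_sd_f(s,u)$ is at most
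\[
e^{2\delta}\nu\big[(f_{123}-f_{213})+(f_{132}-f_{231})\big]\le e^{2\delta}\nu\Delta,
\]
as $f_{213}\ge f_{312}$ and $f_{231}\ge f_{321}$. Its contribution to $p_ud_f(u,t)$ is at most
\[
e^{2\delta}\nu\big[(f_{213}-f_{312})+(f_{231}-f_{321})\big]\le e^{2\delta}\nu\Delta,
\]
as $f_{213}\le f_{123}$ and $f_{231}\le f_{132}$. Lastly, $f$ lies between $f_{321}$ and $f_{123}$ on the class, and two members have first value $j$. So the contribution to $p_j\E_j|f(\a^{kl})-f(\a)|$ is at most $2e^{2\delta}\nu\Delta$. Summing over the classes and using \eqref{eq:p} gives both parts.
\end{proof}

For a set $Y$ of at least two values, define
\[
D_f(Y):=\max\{d_f(j,k):\ \min Y\le j<k\le\max Y\}.
\]
This depends only on the least and greatest elements of $Y$, and it does not decrease when $Y$ is enlarged. Two applications of Lemma \ref{lem:three}(i) give
\begin{equation}\label{eq:dD}
d_f(j,k)\le D_f(\{j,k\})\le e^{6\delta}d_f(j,k).
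\end{equation}
Given increasing $f$ and $g$, let
\[
Q:=\binom n2^{-1}\sum_{j<k}D_f(\{j,k\})\,D_g(\{j,k\}).
\]
All of our error terms will be compared with $Q$ by means of the following observation.

\begin{lemma}\label{lem:hull}
Let $Y$ be a random subset of $[n]$ with $2\le|Y|\le r$, whose distribution is invariant under all permutations of $[n]$. Then $\E[D_f(Y)D_g(Y)]\le\binom r2Q$.
\end{lemma}

\begin{proof}
Choose a pair $P\subset Y$ uniformly at random. By invariance $P$ is a uniformly random pair from $[n]$, so $Q=\E[D_f(P)D_g(P)]$. Given $Y$, we have $P=\{\min Y,\max Y\}$ with probability at least $\binom r2^{-1}$. In that case $D_f(P)D_g(P)=D_f(Y)D_g(Y)$.
\end{proof}

Let $\overline D_f(j,k)$ be the mean of $D_f(\{j,k\}\cup Z)$, where $Z$ is a uniformly random subset of $[n]\setminus\{j,k\}$ of size $\min(2,n-2)$. We can now show that $F$ and $G$ are positively correlated, although neither need be monotone.

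\begin{lemma}\label{lem:step}
Let $f$ and $g$ be increasing. Then:
\begin{enumerate}[(i)]
\item $|F(j)-F(k)|\le1.06\,\overline D_f(j,k)$ for all $j\ne k$;
\item $\Cov(F,G)\ge Q/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j<k$ write $F(j)-F(k)=M_f(j,k)+R_f(j,k)$, where
\[
M_f(j,k):=\E_j\big[\rho_{jk}(\a)\big(f(\a)-f(\a^{jk})\big)\big].
\]
By \eqref{eq:rho} and \eqref{eq:dD},
\begin{equation}\label{eq:M}
e^{-8\delta}D_f(\{j,k\})\le M_f(j,k)\le e^{2\delta}D_f(\{j,k\}).
\end{equation}
Lemma \ref{lem:switch}(i) gives $|R_f(j,k)|\le0.011\,I_k^{xj}(f)+0.006\,J_k^{xj}(f)$. Here $I_k^{xj}(f)$ is the average of $\E_j|f(\a^{kl})-f(\a)|$ over values $l\notin\{j,k\}$. Similarly, $J_k^{xj}(f)$ is the average of $\E_j|f(\a^{lm})-f(\a)|$ over pairs $\{l,m\}$ disjoint from $\{j,k\}$. By Lemma \ref{lem:three}(ii), these expectations are at most $2e^{3\delta}D_f(\{j,k,l\})$ and $2e^{3\delta}D_f(\{j,l,m\})$ respectively. So both averages are at most $2e^{3\delta}\overline D_f(j,k)$, and
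\begin{equation}\label{eq:R}
|R_f(j,k)|\le0.017\cdot2e^{3\delta}\,\overline D_f(j,k)\le0.036\,\overline D_f(j,k).
\end{equation}
Part (i) follows, since $e^{2\delta}+0.036<1.06$.

For (ii), we start from \eqref{eq:pairs}, which gives
\[
\Cov(F,G)\ge\sum_{j<k}p_jp_k\big(M_fM_g-M_f|R_g|-|R_f|M_g-|R_f||R_g|\big).
\]
Let $\{j,k\}$ be a uniformly random pair. Lemma \ref{lem:hull}, applied to $Y=\{j,k\}\cup Z$, shows that the means of $D_f(\{j,k\})\overline D_g(j,k)$ and $\overline D_f(j,k)D_g(\{j,k\})$ are at most $6Q$. Applied to $Y=\{j,k\}\cup Z\cup Z'$, where $Z$ and $Z'$ are chosen independently given $\{j,k\}$, it shows that the mean of $\overline D_f(j,k)\overline D_g(j,k)$ is at most $15Q$. Combining these bounds with \eqref{eq:p}, \eqref{eq:M} and \eqref{eq:R}, we obtain
\[
\Cov(F,G)\ge\frac{\binom n2}{n^2}\Big(e^{-18\delta}-12e^{4\delta}(0.036)-15e^{2\delta}(0.036)^2\Big)Q .
\]
The bracket exceeds $0.835-0.450-0.020>1/3$, and $\binom n2/n^2\ge1/4$.
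\end{proof}

\subsection{The induction}

Conditioning on $a_1$ preserves smoothness, and an increasing function remains increasing on the last $n-1$ positions. So Lemma \ref{lem:step}(ii) and \eqref{eq:total} already prove positive association, by induction on $n$. To get the quantitative bound we run the induction on a stronger statement.

\begin{theorem}\label{thm:influence}
Let $\mu$ be a smooth measure on $S_n$, let $f$ be the indicator function of a strong up-set, and let $g$ be increasing. Then
\[
\Cov(f,g)\ge\Var(f)\,I(g)/2000 .
\]
\end{theorem}

\begin{proof}
For $n\le2$ we have $\Cov(f,g)=\Var(f)I(g)$, so let $n\ge3$.

We first bound the influences of an arbitrary increasing function $h$. Let $T_h$ be the average of $D_h(Y)$ over all sets $Y$ of three values. By Lemma \ref{lem:three}(ii),
\begin{equation}\label{eq:K}
I^{xj}(h)\le2e^{3\delta}\binom{n-1}2^{-1}\sum_{\{l,m\}\not\ni j}D_h(\{j,l,m\}).
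\end{equation}
Hence $J_x(h)\le2e^{4\delta}T_h$, by \eqref{eq:p} and \eqref{eq:IJ}. For $j<k$, condition (S1) gives $p_k\E_k|h(\a^{jk})-h(\a)|\le e^\delta p_jd_h(j,k)$, and so
\[
I_x(h)\le\frac{1+e^\delta}{n-1}\sum_{j<k}p_jd_h(j,k)\le e^{2\delta}T_h .
\]
Together with \eqref{eq:IJ}, this shows that
\begin{equation}\label{eq:T}
I(h),\ I_x(h),\ J_x(h)\ \le\ 2.1\,T_h .
\end{equation}
Also, Lemma \ref{lem:hull} applied to the union of two independent random triples gives $T_fT_g\le15Q$.

Put $U(j):=F(j)(1-F(j))$ and $K(j):=I^{xj}(g)$. Thus $U(j)$ is the variance of $f$ given $a_1=j$. By \eqref{eq:total}, Lemma \ref{lem:step}(ii) and the induction hypothesis,
\begin{equation}\label{eq:ind}
\Cov(f,g)\ge Q/12+\E[UK]/2000 .
\end{equation}
We have $\Var(f)=\E U+\Var(F)$ and $\E K=J_x(g)$. So \eqref{eq:IJ} gives
\begin{align*}
\Var(f)I(g)-\E[UK]\ \le\ &\big(\E U\cdot\E K-\E[UK]\big)\\
&+\Var(F)J_x(g)+\tfrac2n\Var(f)I_x(g).
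\end{align*}
We estimate the three terms in turn.

As $|U(j)-U(k)|\le|F(j)-F(k)|$, the first term is at most
\[
\sum_{j\ne k}p_jp_k|F(j)-F(k)|\,K(j)\le e^{2\delta}\cdot1.06\cdot2e^{3\delta}\cdot15Q\le35Q .
\]
Here we used \eqref{eq:p}, Lemma \ref{lem:step}(i) and \eqref{eq:K}, and then Lemma \ref{lem:hull} for the set $\{j,k\}\cup Z\cup\{l,m\}$.

Since $0\le F\le1$, it follows from \eqref{eq:pairs}, Lemma \ref{lem:switch}(ii) and \eqref{eq:T} that $\Var(F)\le0.53\cdot2.1\,T_f$. So the second term is at most $0.53\cdot2.1^2\cdot15Q\le36Q$.

Finally, Lemma \ref{lem:switch}(iii) with $L=1$ gives $\Var(f)\le0.55\,nI(f)$. So the third term is at most $1.1\cdot2.1^2\cdot15Q\le73Q$.

Altogether $\E[UK]\ge\Var(f)I(g)-144Q$. As $144/2000<1/12$, the result follows from \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ and $g$ be the indicator functions of $\A$ and $\B$. Lemma \ref{lem:switch}(iii) gives $I(g)\ge\Var(g)/n$. Now apply Theorem \ref{thm:influence}.
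\end{proof}

\section{No correlation at low temperature}

There are two separate obstructions to positive association. The first arises when one long jump is much more expensive than two short ones.

\begin{lemma}\label{lem:corner}
Let $n=c+2\ge3$ and $\mu(\a)\propto\prod_iw(i,a_i)$, where $w$ is positive and symmetric. Suppose that for all $1<i,j<n$,
\[
w(i,j)=1,\qquad w(1,j)=\alpha,\qquad w(n,j)=\gamma,\qquad w(1,n)=\beta .
\]
Then the strong up-sets $\A=\{a_1=1\}$ and $\B=\{a_n=n\}$ are negatively correlated if and only if $\beta^2<c\,\alpha\gamma(\alpha\gamma-2\beta)$.
\end{lemma}

\begin{proof}
After division by $c!$, the total weights of $\A\cap\B$, $\A\setminus\B$ and $\B\setminus\A$ are $w(1,1)w(n,n)$, $w(1,1)c\gamma^2$ and $w(n,n)c\alpha^2$. That of $\A^c\cap\B^c$ is
\[
\beta^2+2c\,\alpha\beta\gamma+c(c-1)\alpha^2\gamma^2 ,
\]
where the terms correspond to both, one or neither of $a_1=n$ and $a_n=1$ holding. The covariance equals $\mu(\A\cap\B)\mu(\A^c\cap\B^c)-\mu(\A\setminus\B)\mu(\B\setminus\A)$, which is a positive multiple of $\beta^2+2c\,\alpha\beta\gamma-c\,\alpha^2\gamma^2$.
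\end{proof}

The second obstruction arises when long jumps are too cheap. In this case, forcing many points across a gap makes it less likely that the two extreme points are exchanged.

\begin{lemma}\label{lem:clusters}
Let $V$ be a potential and let $d,\ell>0$ satisfy $V(d+\ell)-V(d)<V(\ell)/2$. Place one point at $0$, $c$ points at $d$, $c$ points at $d+\ell$, and one point at $2d+\ell$. If $q$ is small enough, then for all sufficiently large $c$ the spatial measure is not positively associated.
\end{lemma}

\begin{proof}
Here $n=2c+2$. Write
\[
\alpha=q^{V(d)},\qquad\beta=q^{V(d+\ell)},\qquad\gamma=q^{V(\ell)},\qquad\eta=q^{V(2d+\ell)},
\]
and let $w(i,j)=q^{V(|x(i)-x(j)|)}$. Consider
\[
\A=\{a_1=n,\ a_n=1\},\qquad\B=\{a_i>c+1\text{ for all }i\le c+1\}.
\]
The complements of these families are strong up-sets, and taking both complements does not change the covariance. So it is enough to show that $\mu(\A\mid\B)<\mu(\A)$. We fix $q$ and let $c\to\infty$.

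An element of $\B$ consists of a bijection from the left half of $[n]$ to the right half, together with one in the other direction. In each direction, the bijections pairing $1$ with $n$ have total weight $c!\,\gamma^c\eta$, and the others have total weight $c^2(c-1)!\,\gamma^{c-1}\beta^2$. Hence
\begin{equation}\label{eq:cond}
c^2\mu(\A\mid\B)=\Big(\frac{c\gamma\eta}{\gamma\eta+c\beta^2}\Big)^2\longrightarrow\frac{\gamma^2\eta^2}{\beta^4}.
\end{equation}

Next, $\mu(\A)=\eta^2W_0/W$, where $W$ is the total weight of $S_n$ and $W_0$ is the total weight of the permutations $\sigma$ of the $2c$ inner points. Choose $\sigma$ with probability proportional to its weight, and let $N$ be the number of points that it moves from the left cluster to the right cluster. The probability that $N=k$ is proportional to $\binom ck^2\gamma^{2k}$. This distribution is obtained by squaring the probabilities of $\mathrm{Bin}(c,\gamma/(1+\gamma))$ and dividing by their sum, which is at least $1/(c+1)$. Binomial tails are exponentially small, so $N/c\to\gamma/(1+\gamma)$ in probability.

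Each element of $S_n$ arises exactly once by taking some $\sigma$ and inserting first $1$ and then $n$ into its cycle structure, either as a fixed point or directly after an existing point. Inserting $z$ between $s$ and its image $t$ multiplies the weight by $w(s,z)w(z,t)/w(s,t)$. For each of the two insertions, the sum of the multipliers over all choices is
\[
(c-N)(\alpha^2+\beta^2)+2N\alpha\beta/\gamma+O(1),
\]
where the error is uniform in $c$, in $\sigma$ and in the first insertion. By bounded convergence, $W/(c^2W_0)\to(\alpha+\beta)^4/(1+\gamma)^2$. Comparing with \eqref{eq:cond} and using $\alpha\ge\beta$, we find that
\[
\frac{\mu(\A\mid\B)}{\mu(\A)}\longrightarrow\Big(\frac{\gamma(\alpha+\beta)^2}{(1+\gamma)\beta^2}\Big)^2\le\Big(\frac{4\gamma\alpha^2}{\beta^2}\Big)^2 .
\]
Finally, $\gamma\alpha^2/\beta^2=q^{V(\ell)-2(V(d+\ell)-V(d))}$, and this is less than $1/4$ for small $q$.
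\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spatial}]
Part (i) is Corollary \ref{cor:weights} with $w(i,j)=q^{V(|x(i)-x(j)|)}$.

For (ii), suppose first that $V(d+\ell)>V(d)+V(\ell)$ for some $d,\ell>0$. Place one point at $0$, $c$ points at $d$, and one point at $d+\ell$. Lemma \ref{lem:corner} applies with $\alpha=q^{V(d)}$, $\gamma=q^{V(\ell)}$ and $\beta=q^{V(d+\ell)}$. For small $q$ we have $\beta<\alpha\gamma/3$, and then the correlation is negative for every $c\ge1$.

By this and Lemma \ref{lem:clusters}, we are done unless
\[
V(\ell)/2\le V(d+\ell)-V(d)\le V(\ell)\qquad\text{for all }d,\ell>0 .
\]
In that case $kV(u)/2\le V(ku)\le kV(u)$ for all $u>0$ and all positive integers $k$. Given $u,v>0$, put $m=\lceil ku/v\rceil$. Then
\[
kV(u)/2\le V(ku)\le V(mv)\le mV(v),
\]
and letting $k\to\infty$ gives $V(u)/u\le2V(v)/v$. So $\lambda=\inf_{v>0}V(v)/v$ satisfies $\lambda u\le V(u)\le2\lambda u$ for all $u$, contrary to the hypothesis.
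\end{proof}

We finish this section by checking that Theorem \ref{thm:main} is sharp up to constants.

For (S1), let the four corner entries of $w$ equal $\theta<1/2$ and let all other entries equal $1$. A swap changes the number of corner entries used by at most one, so the measure satisfies (S1) with $\delta=\log(1/\theta)$. The left side of (S2) is zero. By Lemma \ref{lem:corner}, the measure is not positively associated for large $n$. Thus the constant $e^{1/200}$ in Corollary \ref{cor:weights} cannot be replaced by anything larger than $2$.

For the other two claims, let $n=2h$ and take the strong up-sets $\A=\{a_1\le h\}$ and $\B=\{a_n>h\}$. Under the uniform measure both have probability $1/2$ and their covariance is $1/(4(n-1))$. So the factor $1/n$ in the conclusion is needed. Moreover,
\[
\frac{|\A\cap\B|\,|\A^c\cap\B^c|}{|\A\setminus\B|\,|\B\setminus\A|}=\Big(\frac h{h-1}\Big)^2=e^{4/n+O(1/n^2)} .
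\]
Multiplying the weight of every element of $\A\cap\B$ by $e^{-5/n}$ therefore produces negative correlation for large $n$. For the resulting measure, the left sides of (S1) and (S2) are at most $5/n$ and $10/n$. So the scale $1/n$ in (S2) is also correct.

\section{Examples and an application}

\subsection{Examples of smooth measures}

\subsubsection*{Boltzmann measures}

Let $x(1),\dots,x(n)$ be points of any space, labelled in any order, and let $\phi$ be any cost function with values in $[0,1]$. By Corollary \ref{cor:weights}, the measure
\[
\mu(\a)\propto\exp\Big(\beta\sum_i\phi(x(i),x(a_i))\Big)
\]
is positively associated whenever $|\beta|\le1/200$. So one-dimensional geometry plays no part in Theorem \ref{thm:spatial}(i). These measures include, for small parameters, the exponential families studied by Mukherjee \cite{mukherjee}.

They need not be close to uniform. Suppose that $n=2c$, and that the weight is $1$ within each half of $[n]$ and $\gamma<1$ between the halves. As in the proof of Lemma \ref{lem:clusters}, the proportion of points that change halves concentrates at $\gamma/(1+\gamma)$. Under the uniform measure it concentrates at $1/2$.

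\subsubsection*{Mean-field interactions}

Theorem \ref{thm:main} also allows the entries of a permutation to interact.

\begin{cor}\label{cor:meanfield}
Let $1\le r\le n$. For each set $P$ of $r$ positions, let $h_P:S_n\to[0,1]$ be any function that depends only on $(a_i)_{i\in P}$. If $|\beta|\le1/(800r^2)$, then the measure
\[
\mu(\a)\propto\exp\Big(\beta n\binom nr^{-1}\sum_Ph_P(\a)\Big)
\]
is positively associated.
\end{cor}

\begin{proof}
The proportion of sets $P$ that meet a given pair of positions is at most $2r/n$. So the left side of (S1) is at most $2r|\beta|$. The mixed difference of $h_P$ is at most $2$ in absolute value, and it vanishes unless $P$ meets both pairs of positions involved. The proportion of such $P$ is at most $4r(r-1)/(n(n-1))\le4r^2/n^2$. So the left side of (S2) is at most $8r^2|\beta|/n$.
\end{proof}

Taking $h_P$ to indicate a fixed pattern, we obtain the Gibbs permutations weighted by pattern counts that are studied in \cite{BDMW}, in the case of a uniform base measure and a small parameter of either sign. Taking $r=2$, we obtain Mallows-type measures in which each pair of positions has its own small reward or penalty for being inverted.

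\subsection{Left-compressed families}

A family $\mathcal F$ of $r$-subsets of $[n]$ is \emph{left-compressed} if it is closed under replacing an element of a member by a smaller element outside that member. Two such families are positively correlated, as is noted in \cite{JLL}. We can say by how much.

\begin{cor}
Let $\mathcal F$ and $\mathcal G$ be left-compressed families of $r$-subsets of $[n]$, of sizes $\alpha\binom nr$ and $\beta\binom nr$. Then
\[
\frac{|\mathcal F\cap\mathcal G|}{\binom nr}\ge\alpha\beta+\frac{\alpha(1-\alpha)\beta(1-\beta)}{2000\,n}.
\]
\end{cor}

\begin{proof}
Swapping an inversion either leaves $\{a_1,\dots,a_r\}$ unchanged or replaces one of its elements by a smaller one. So the events that this set lies in $\mathcal F$ and that it lies in $\mathcal G$ are strong up-sets. Apply Theorem \ref{thm:main} to the uniform measure.
\end{proof}

The order $1/n$ is attained when $r=n/2$ by the sets containing $1$ and the sets avoiding $n$. The same argument applies to the first $r$ entries of a permutation drawn from any $\frac1{100}$-smooth measure.

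\section{Open questions}

Let $\kappa$ be the supremum of those ratios $\max w/\min w$ that guarantee positive association in Corollary \ref{cor:weights} for all $n$. We have shown that $1.005\le\kappa\le2$.

\begin{q}[The threshold]
What is $\kappa$? In particular, is $\kappa=2$?
\end{q}

Beyond the threshold, strong up-sets can be negatively correlated. It is shown in \cite{JLL} that up-sets in the \emph{weak} Bruhat order can even be almost disjoint, and one may ask whether bounded weights rule this out for the strong order.

\begin{q}[Bounded weights]
Given $K>1$, is there $C$ such that $\mu(\A\cap\B)\ge(\mu(\A)\mu(\B))^C$ for all strong up-sets $\A,\B$, whenever $\mu(\a)\propto\prod_iw(i,a_i)$ with $\max w\le K\min w$?
\end{q}

Finally, we repeat a question from \cite{JLL}.

\begin{q}[Fixed points]
Let $\mathrm{fix}(\a)$ be the number of fixed points of $\a$. Is the measure $\mu(\a)\propto q^{\,n-\mathrm{fix}(\a)}$ positively associated for every $0<q<1$?
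\end{q}

Corollary \ref{cor:weights} gives a positive answer for all $n$ when $q\ge e^{-1/200}$. This is the spatial measure for distinct points and the potential with $V(u)=1$ for $u>0$. By Lemma \ref{lem:clusters}, the same potential fails for small $q$ once points may coincide. So a positive answer for all $q$ would have to use more than the form of the potential.

\end{document}
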